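\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem*{mthm}{Main Theorem}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{nota}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\title[Gaussian-smoothed empirical measures]{Sharp Wasserstein rates for Gaussian-smoothed\\
empirical measures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

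\begin{abstract}
A $K$-subgaussian measure on $\R^d$ and its empirical measure are both
convolved with a Gaussian of variance $\sigma^2$. We find the worst-case order
of their expected $2$-Wasserstein distance, up to constant factors, for all
$d$, $K$ and $\sigma$. For $K>\sigma$, Block, Jia, Polyanskiy and Rakhlin had
obtained the rate in dimension one, up to a factor $n^{o(1)}$. At $K=\sigma$
the worst-case rate is parametric if and only if $d=1$. For every
$1\le p<\infty$ we also find the $p$-Wasserstein rate up to logarithmic
factors, which locates the threshold for parametric convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_n$ be the empirical measure of $n$ independent samples from a
probability measure $\mu$ on $\R^d$. The speed at which $\mu_n$ approaches
$\mu$ in the Wasserstein distance $W_p$ has been studied since the work of
Dudley \cite{Dudley}; see \cite{FG} and \cite{BL}. In high dimension it is
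typically as slow as $n^{-1/d}$. Goldfeld, Greenewald, Niles-Weed and
Polyanskiy \cite{GGNP} found that convolving both measures with the Gaussian
measure $\gamma_\sigma:=N(0,\sigma^2I_d)$ can restore the parametric rate
$n^{-1/2}$. For $K$-subgaussian $\mu$ they obtained this rate in $W_1$ for
every $K$, and in $W_2$ for $K<\sigma/2$. The $W_2$ rate for larger $K$ was
left open. For general $p>1$, Nietert, Goldfeld and Kato \cite{NGK} proved the
parametric rate when $K<\sigma/\sqrt{2(p-1)}$; see \cite{GKNR} for the
corresponding limit laws.

The closest earlier work is that of Block, Jia, Polyanskiy and Rakhlin
\cite{BJPR}. They proved the parametric rate in $W_2$ for $K<\sigma$ in all
dimensions, and showed that it can fail for $K>\sigma$. For $K>\sigma$ and
$d=1$ they identified the worst rate as $n^{-\alpha+o(1)}$, where
$\alpha=(K^2+\sigma^2)^2/(4(K^4+\sigma^4))$. Their matching upper bound is
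confined to the line. To our knowledge, the rate for $K>\sigma$ and $d\ge2$
has remained open, as has the order at $K=\sigma$. We settle both questions.
We also replace the factor $n^{o(1)}$ in the worst-case rate by an exact power
of $\log n$, which is new even for $d=1$, and we treat all exponents $p$.

The slow rate is caused by a bottleneck. A small and distant part of $\mu$ is
separated from the bulk by a region where the smoothed density is very low,
and the sampling error has to cross that region. Shioya \cite{Shioya} recently
dealt with a bottleneck in another problem, that of the observable diameter of
product measures whose density has an interior zero. He flattens the density
near the zero on a scale depending on $n$, applies a weighted inequality to the
flattened density, and pays for the flattening in Wasserstein distance. The
scale is chosen so that the flattened mass equals the fluctuation of the
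proportion of coordinates on one side of the zero, and the same fluctuation
gives the lower bound. Our sharp estimate for $K>\sigma$ is built on this idea.

To formulate the result, let $\cG_K$ be the set of probability measures $\mu$
on $\R^d$ that have a mean $m_\mu$ and satisfy
\begin{equation}\label{eq:subg}
 \int e^{\lambda\cdot(x-m_\mu)}\,d\mu(x)\le e^{K^2|\lambda|^2/2}
 \qquad(\lambda\in\R^d).
\end{equation}
Put
\[
 \Delta_{n,p}:=\sup_{\mu\in\cG_K}
 \E\,W_p(\mu_n*\gamma_\sigma,\mu*\gamma_\sigma),
 \qquad
 p_*:=\begin{cases}
 \dfrac{(K^2+\sigma^2)^2}{K^4+\sigma^4},&K\ge\sigma,\\[3mm]
 \dfrac{(K^2+\sigma^2)^2}{2K^2\sigma^2},&K\le\sigma.
 \end{cases}
\]
Thus $1<p_*<2$ for $K>\sigma$, $p_*=2$ for $K=\sigma$, and $p_*>2$ for
$K<\sigma$. The symbol $\asymp$ stands for equality up to positive factors
bounded above and below in terms of $d$, $p$, $K$ and $\sigma$.

\begin{mthm}
Let $d\ge1$, $K,\sigma>0$ and $1\le p<\infty$. For large $n$,
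\[
 \Delta_{n,p}^{\,p}\asymp
 \begin{cases}
 n^{-p/2},&p<p_*,\\[1mm]
 n^{-1}(\log n)^{\frac{d-1}2},&K=\sigma,\ p=2,\\[1mm]
 n^{-p_*/2}(\log n)^{\frac{(d-3)(2-p_*)}4-\frac{p-1}2},&K>\sigma,\ p>p_*.
 \end{cases}
\]
In all other cases, $\Delta_{n,p}^{\,p}=n^{-p_*/2}(\log n)^{O(1)}$.
\end{mthm}

For $p=2$ the three displayed cases are exhaustive, and the proof also
controls the second moment. With
$\beta:=(K^2+\sigma^2)^2/(2(K^4+\sigma^4))$, it gives
\begin{equation}\label{eq:p2}
 \sup_{\mu\in\cG_K}\E\,W_2(\mu_n*\gamma_\sigma,\mu*\gamma_\sigma)^2\asymp
 \begin{cases}
 n^{-1},&K<\sigma,\\
 n^{-1}(\log n)^{\frac{d-1}2},&K=\sigma,\\
 n^{-\beta}(\log n)^{\frac{(d-3)(1-\beta)-1}2},&K>\sigma.
 \end{cases}
\end{equation}
The first line is the rate proved in \cite{BJPR}. The last line shows that
their one-dimensional exponent is correct in every dimension, and that $d$
affects the order only through the logarithm. For $p>1$, the condition $p<p_*$
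reads
\[
 \frac{K^2}{\sigma^2}<
 \begin{cases}
 \dfrac{1+\sqrt{p(2-p)}}{p-1},&1<p\le2,\\[2mm]
 p-1-\sqrt{p(p-2)},&p\ge2.
 \end{cases}
\]
This is strictly weaker than the condition of \cite{NGK}, and the right-hand
side cannot be increased. We do not determine the power of the logarithm
outside the displayed cases. The measures in our lower bounds depend on $n$.
For $p=2$, the example of \cite{BJPR}, placed on a coordinate axis, shows that
the power of $n$ cannot be improved for individual measures either.

Here is an outline of the argument. For $p\le p_*$ we carry the sampling error
at a point $x$ to the mean of $\mu$ along a straight Gaussian tube. The cost is
a weighted $L^p$ norm of the resulting vector field, and it reduces to
one-dimensional integrals. Interpolation then gives the upper bound for
$p>p_*$ up to logarithmic factors.

The exact order for $K>\sigma$ needs two more steps. We first even out the
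sample inside each of boundedly many large cells, at negligible cost. What
remains is one mass error per cell. We spread it over all the tubes that end in
the cell, and flatten the bottleneck of each tube on the scale dictated by its
load. This is the regularization of \cite{Shioya}, performed on a continuum of
bottlenecks at random scales. For $K=\sigma$ there is no bottleneck, and the
point is that each ray from the mean makes a bounded contribution to the cost.

The lower bounds use an atom at the origin together with a small mass on a
large sphere. The use of a distant small mass is due to \cite{BJPR}. Spreading
it over a sphere produces the dependence on $d$.

\section{Preliminaries}

\begin{defn}[Wasserstein distance]
For finite measures $f$ and $g$ on $\R^d$ of equal mass, $W_p(f,g)^p$ is the
infimum of $\int|y-y'|^p\,d\pi$ over the measures $\pi$ with marginals $f$ and
$g$. We identify a density with its measure.
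\end{defn}

The function $W_p^p$ is homogeneous of degree one in the pair $(f,g)$, and it
is subadditive:
\begin{equation}\label{eq:subadd}
 W_p\Bigl(\int f_x\,d\mu(x),\int g_x\,d\mu(x)\Bigr)^p
 \le\int W_p(f_x,g_x)^p\,d\mu(x).
\end{equation}
Considering the mass that has to cross an annulus, we also have
\begin{equation}\label{eq:annulus}
 W_p(f,g)^p\ge h^p\bigl(f(\{|y|>t+h\})-g(\{|y|>t\})\bigr)
 \qquad(t,h>0).
\end{equation}

\begin{nota}[Normalization and constants]
By scaling and translation we assume that $\sigma=1$ and $m_\mu=0$. Let
$\varphi$ be the standard Gaussian density on $\R^d$, let $Z$ have density
$\varphi$, and put
\[
 \varphi_x:=\varphi(\cdot-x),\qquad
 \rho:=\mu*\varphi,\qquad \rho_n:=\mu_n*\varphi,\qquad
 \bar p:=\min\{p,2\}.
\]
The constants $c,C$ and those implicit in $\lesssim$ depend only on $d$, $p$,
$K$ and parameters fixed in terms of them. The integer $n$ is always large.
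Put
\[
 \kappa:=K^{-2},\qquad\tau:=\frac{1+\kappa}2,\qquad
 \eps(r):=e^{-\kappa r^2/2},\qquad b(r):=e^{-(1-\tau)^2r^2/2}.
\]
\end{nota}

The functions $e^{-t^2/2}$ and $\eps(r)e^{-(t-r)^2/2}$ cross at $t=\tau r$,
where their value is $e^{-\tau^2r^2/2}=\eps(r)b(r)$. The definition of $p_*$
amounts to the identities
\begin{equation}\label{eq:pstar}
 b^{p_*-1}=\eps^{1-p_*/2}\quad(\kappa\le1),
 \qquad
 \eps b=\eps^{p_*/2}\quad(\kappa\ge1).
\end{equation}

\subsection{Truncation}

For a measure $\mu$, put $d\tmu(x):=\eps(|x|)^{-1}d\mu(x)$. Completing the
square gives
\begin{equation}\label{eq:square}
 e^{-|\lambda|^2/(2\kappa)}\int e^{\lambda\cdot x}\,d\mu(x)
 =\int e^{-\kappa|x-\lambda/\kappa|^2/2}\,d\tmu(x).
\end{equation}
Hence \eqref{eq:subg} implies $\tmu(B(y,1))\le e^{\kappa/2}$ for every
$y\in\R^d$. From now on,
\[
 R:=4(1+K)\sqrt{p\log n}.
\]

\begin{defn}[Admissible measure]
A probability measure $\mu$ is \emph{admissible} if it has mean zero, is
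supported in $B(0,R)$, and satisfies $\tmu(B(y,1))\le4e^{\kappa/2}$ for all
$y\in\R^d$.
\end{defn}

\begin{lem}\label{lem:trunc}
For every centered $\mu\in\cG_K$ there are an admissible measure $\mu'$ and a
coupling of the samples from $\mu$ and $\mu'$ such that
\[
 \E\,\bigl|W_p(\rho_n,\rho)-W_p(\mu_n'*\varphi,\mu'*\varphi)\bigr|^p
 \lesssim n^{-p}.
\]
\end{lem}

\begin{proof}
Let $X$ have law $\mu$, put $Y:=X\mathbf 1_{\{|X|\le R/2\}}$, and let $\mu'$ be
the law of $X':=Y-\E Y$. The bound on $\tmu$ gives
$\E|X-Y|^p\lesssim e^{-\kappa R^2/16}\le n^{-p}$. Thus $|\E Y|\lesssim1/n$ and
$\E|X-X'|^p\lesssim n^{-p}$. The law of $Y$ is at most $\mu+\delta_0$, and
$|X'|^2-|Y|^2=O(R/n)$. Therefore $\mu'$ is admissible. Apply the map
$X\mapsto X'$ to each sample point. The assertion follows from the triangle
inequality, since convolution does not increase $W_p$.
\end{proof}

All the upper bounds will be proved for admissible measures. Such a measure
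has bounded second moment. As in \cite{NGK}, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \frac{\rho(y)}{\varphi(y)}=\int e^{x\cdot y-|x|^2/2}\,d\mu(x)
 \ge\exp\Bigl(-\frac12\int|x|^2\,d\mu\Bigr)\gtrsim1.
\end{equation}

\subsection{Wasserstein comparison}

We need one half of the Benamou--Brenier formula; see
\cite[Theorem~8.3.1]{AGS}.

\begin{thm}\label{thm:BB}
Let $1<p<\infty$. Let $(f_t)_{0\le t\le1}$ be a weakly continuous curve of
positive densities on $\R^d$ of constant finite mass and with finite $p$-th
moments. If $\partial_tf_t+\dv V=0$ in the sense of distributions, then
\[
 W_p(f_0,f_1)\le\int_0^1\Bigl(\int|V|^pf_t^{1-p}\,dy\Bigr)^{1/p}dt.
\]
\end{thm}

The next lemma allows us to rearrange a part $w$ of the available mass before
applying this estimate. Its case $w=w'=f$ is the familiar bound by a negative
Sobolev norm; see \cite{Peyre} and the proof of \cite[Proposition~1]{NWB},
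from which we take the use of the linear interpolation.

\begin{lem}\label{lem:comp}
Let $1<p<\infty$ and $\Lambda\ge1$. Let $f$ and $g$ be positive probability
densities with finite $p$-th moments such that $g-f=-\dv V$. If $w,w'\ge0$ have
the same mass and $w\le\Lambda(f+g)$, then
\[
 W_p(f,g)^p\le C_{p,\Lambda}
 \Bigl(W_p(w,w')^p+\int|V|^p(w')^{1-p}\,dy\Bigr),
\]
where the integrand is taken to be zero on $\{V=0\}$.
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite. Put $D:=W_p(f+w,g+w)$. By
the triangle inequality, \eqref{eq:subadd}, and Theorem~\ref{thm:BB} for the
curve $(1-t)f+tg+w'$,
\[
 D\le2W_p(w,w')+W_p(f+w',g+w')
 \le2W_p(w,w')+\Bigl(\int|V|^p(w')^{1-p}\,dy\Bigr)^{1/p}.
\]
It remains to bound $W_p(f,g)$ by a multiple of $D$. Put $f_t:=(1-t)f+tg$. For
$0<t\le1/2$ and $a:=t/(1+\Lambda)$, we have $f_t\ge t(f+g)\ge a(g+w)$.
Replacing the part $a(g+w)$ of $f_t$ by $a(f+w)$ produces $f_{t-a}$. Hence
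$W_p(f_t,f_{t-a})\le a^{1/p}D$. Iterate this step, starting from $t=1/2$. The
values of $t$ and $a$ decrease geometrically, and $f_t\to f$ in $W_p$.
Therefore $W_p(f_{1/2},f)\le C_{p,\Lambda}D$. By symmetry, the same bound holds
for $W_p(f_{1/2},g)$.
\end{proof}

\subsection{Gaussian tubes}

In this subsection $p>1$. For $x\in\R^d$, define
\[
 V_x(y):=x\int_0^1\varphi(y-sx)\,ds,
 \qquad
 v_x(y):=e^{-\dist(y,[0,x])^2/2}.
\]
The \emph{coordinates adapted to $x$} are $y=(t,z)$, where $t$ is the component
of $y$ in the direction of $x$ and $z\in\R^{d-1}$ is the orthogonal component.
Any direction may be used for $x=0$. In these coordinates
$|V_x(y)|=(2\pi)^{-d/2}e^{-|z|^2/2}\int_0^{|x|}e^{-(t-s)^2/2}\,ds$. Thus
\begin{equation}\label{eq:tube}
 \varphi_x-\varphi=-\dv V_x,\qquad|V_x|\le v_x.
\end{equation}
Put $V:=\int V_x\,d(\mu_n-\mu)(x)$. Then $\rho_n-\rho=-\dv V$, so
Lemma~\ref{lem:comp} and independence give
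\begin{equation}\label{eq:flow}
 W_p(\rho_n,\rho)^p\lesssim\int|V|^p\rho^{1-p}\,dy,
 \qquad
 \E|V(y)|^2\le\frac1n\int v_x(y)^2\,d\mu(x).
\end{equation}

\begin{lem}\label{lem:compact}
Let $\nu$ be a probability measure whose support has diameter at most $a$, and
let $\nu_N$ be the empirical measure of $N\ge1$ samples from $\nu$. Then
\[
 \E\,W_p(\nu_N*\varphi,\nu*\varphi)^p\le Ce^{Ca^2}N^{-\bar p/2}.
\]
\end{lem}

\begin{proof}
Center $\nu$, so that it is supported in $\{|x|\le a\}$ and
$\nu*\varphi\ge e^{-a^2/2}\varphi$. On the support we have
$v_x(y)\le v(y):=e^{-|y|^2/2+a|y|}$. The field $V$ associated with $\nu$
satisfies $|V|\le2v$ and $\E|V|^2\le v^2/N$. Hence
$\E|V|^p\lesssim v^pN^{-\bar p/2}$. Since
$\int v^p\varphi^{1-p}\,dy\lesssim e^{p^2a^2}$, the lemma follows from
\eqref{eq:flow}.
\end{proof}

Partition $\R^d$ into cubes $B_k$ with points $x_k\in B_k$ such that, for
$r_k:=|x_k|$,
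\begin{equation}\label{eq:cover}
 \diam B_k\le(1+r_k)^{-1},
 \qquad
 \#\{k\mid r_k\le T\}\lesssim(1+T)^{2d}\quad(T\ge0).
\end{equation}
Such a partition is obtained by subdividing the unit lattice cubes. For
admissible $\mu$, the masses $m_k:=\mu(B_k)$ satisfy $m_k\lesssim\eps(r_k)$.
Sums over $k$ will be restricted to $m_k>0$, and hence to $r_k\le R+1$.

\begin{lem}\label{lem:reduce}
Put
\[
 I(m,r):=m^{p/2}\int_\R e^{-p\dist(t,[0,r])^2/2}
 \bigl(e^{-t^2/2}+me^{-(t-r)^2/2}\bigr)^{1-p}e^{2p|t|/(1+r)}\,dt.
\]
Every admissible $\mu$ satisfies
\begin{align*}
 \E\,W_p(\rho_n,\rho)^p&\lesssim n^{-p/2}\sum_kI(m_k,r_k)&&(1<p\le2),\\
 \E\,W_p(\rho_n,\rho)^2&\lesssim n^{-1}\sum_kI(m_k,r_k)^{2/p}&&(p\ge2).
\end{align*}
\end{lem}

\begin{proof}
Put $\delta_k:=(1+r_k)^{-1}$ and $u_k(y):=v_{x_k}(y)e^{\delta_k|y|}$. For
$x\in B_k$ we have $v_x\le u_k$ and
$\varphi_x(y)\gtrsim\varphi_{x_k}(y)e^{-\delta_k|y|}$. With \eqref{eq:jensen},
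the latter gives
$\rho\gtrsim(\varphi+m_k\varphi_{x_k})e^{-\delta_k|y|}$. We use the coordinates
adapted to $x_k$. The integral in $z$ is at most
$\int e^{-|z|^2/2+2p|z|}\,dz$, so
\[
 J_k:=\int u_k^p\rho^{1-p}\,dy\lesssim m_k^{-p/2}I(m_k,r_k).
\]
If $p\le2$, then
$\E|V|^p\le(n^{-1}\sum_km_ku_k^2)^{p/2}\le n^{-p/2}\sum_km_k^{p/2}u_k^p$, and
\eqref{eq:flow} gives the first assertion. If $p\ge2$, the space
$L^p(\rho^{1-p}dy;\R^d)$ has type $2$. This means that independent centered
random elements satisfy
$\E\|\sum_i\xi_i\|^2\lesssim\sum_i\E\|\xi_i\|^2$; see \cite[Section~9.2]{LT}.
Therefore
\[
 \E\|V\|^2\lesssim\frac1n\int\|V_x\|^2\,d\mu(x)\le\frac1n\sum_km_kJ_k^{2/p},
\]
which gives the second assertion.
\end{proof}

\subsection{Spherical measures}

\begin{lem}\label{lem:shell}
There exist $c_0,r_0>0$ with the following property. Let $r\ge r_0$, and let
$\omega$ be a measure on $\{|x|=r\}$, invariant under $x\mapsto-x$, such that
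$\omega(B(y,1))\le c_0\eps(r)$ for all $y$. Then
$\mu:=\omega+(1-\omega(\R^d))\delta_0$ belongs to $\cG_K$.
\end{lem}

\begin{proof}
We have $\omega(\R^d)\lesssim r^{d-1}\eps(r)$, so $\mu$ is a centered
probability measure for large $r$. By \eqref{eq:square},
$\int e^{\lambda\cdot x}\,d\omega\le Cc_0e^{|\lambda|^2/(2\kappa)}$. Choose
$c_0$ with $Cc_0\le1-e^{-1/(2\kappa)}$. Then \eqref{eq:subg} holds for
$|\lambda|\ge1$. For $|\lambda|\le1$ and large $r$,
\[
 \int e^{\lambda\cdot x}\,d\mu
 =1+\int(\cosh(\lambda\cdot x)-1)\,d\omega
 \le1+|\lambda|^2r^2e^r\omega(\R^d)\le1+\frac{|\lambda|^2}{2\kappa}.
 \qedhere
\]
\end{proof}

In particular, for a small constant $c_1>0$, we may take for $\omega$ the
uniform measure on the sphere with total mass
\[
 M(r):=c_1r^{d-1}\eps(r).
\]
We denote the resulting element of $\cG_K$ by $\mu^{(r)}$.

The Berry--Esseen theorem \cite[Chapter~V]{Petrov} states that the
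distribution function of a standardized $\operatorname{Bin}(n,M)$ variable
differs from the standard normal one by at most $C(nM(1-M))^{-1/2}$. Thus, if
$N\sim\operatorname{Bin}(n,M)$, $M\le1/2$, and $nM$ is large enough, then
\begin{equation}\label{eq:BE}
 \Pr\bigl(N\ge nM+\sqrt{nM}\bigr)\ge\frac1{20}.
\end{equation}

\section{The range \texorpdfstring{$K\ge\sigma$}{K>=sigma}}

In this section $\kappa\le1$, so that $1/2<\tau\le1$ and $1<p_*\le2$.

\subsection{Upper bound up to the critical exponent}

\begin{prop}\label{prop:sub-large}
Let $1<p\le p_*$ and let $\mu$ be admissible. Then
\[
 \E\,W_p(\rho_n,\rho)^p\lesssim
 \begin{cases}
 n^{-p/2},&p<p_*,\\
 n^{-p/2}R^{2d+1},&p=p_*.
 \end{cases}
\]
\end{prop}

\begin{proof}
Let $m:=m_k$ and $r:=r_k$, and write $\eps,b$ for $\eps(r),b(r)$. For
$0\le t\le\tau r$ we have $e^{-t^2/2}\ge\eps b\gtrsim mb$. For
$\tau r\le t\le r$ we have $me^{-(t-r)^2/2}\ge mb$. Hence the interval $[0,r]$
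contributes $O(r(mb)^{1-p})$ to the integral in $I(m,r)$. The half-lines $t<0$
and $t>r$ contribute $O(1)$ and $O(m^{1-p})$, respectively. Since $p\le2$ and
$b\le1$, \eqref{eq:pstar} yields
\[
 I(m,r)\lesssim(1+r)\eps^{1-p/2}b^{1-p}
 \le(1+r)\eps^{1-p/2}b^{1-p_*}=(1+r)\eps^{(p_*-p)/2}.
\]
Now apply Lemma~\ref{lem:reduce} and \eqref{eq:cover}.
\end{proof}

For the rest of this section we assume $K>\sigma$ and $p>p_*$. In particular,
$\tau<1$ and $p_*<\bar p$. Put
\begin{equation}\label{eq:Gamma}
 \Gamma:=p_*-1-p+(d-1)\Bigl(1-\frac{p_*}2\Bigr).
\end{equation}

\subsection{Mass-shift estimate}

The following lemma bounds the cost of sending a mass $a$ through one tube. The
density $w$ is the share of the available mass that is assigned to the tube,
and $w'$ is its regularization.

\begin{lem}\label{lem:shift}
Let $x\in\R^d$, $r:=|x|$ and $a\ge0$. There exist positive densities $w$ and
$w'$ of equal mass, depending measurably on $(x,a)$, such that
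\begin{equation}\label{eq:share}
 w(y)\lesssim(1+a)\bigl(\varphi(y)+\varphi_x(y)\bigr)
 +\frac{\varphi(y)}{\eps(r)}
 \Bigl(e^{-|y-\tau x|^2/(2p)}+(1+r)^{-d-1}\Bigr)
\end{equation}
and, for every fixed $q\in(1,p]$,
\begin{equation}\label{eq:shift}
 W_p(w,w')^p+\int(av_x)^p(w')^{1-p}\,dy
 \lesssim a^q\,b(r)^{1-q}(1+r)^{q-1-p}.
\end{equation}
\end{lem}

\begin{proof}
Write $\eps,b$ for $\eps(r),b(r)$, and let $T$ denote the right-hand side of
\eqref{eq:shift}. In the coordinates adapted to $x$, put
$\chi(z):=e^{-(1+1/p)|z|^2/2}$ and
\[
 k(t):=(1+a)\bigl(e^{-t^2/2}+e^{-(t-r)^2/2}\bigr)
 +\frac{e^{-t^2/2}}{\eps}
 \Bigl(\mathbf 1_{\{|t-\tau r|\le1\}}+(1+r)^{-d-1}\Bigr).
\]
Then $w(y):=k(t)\chi(z)$ satisfies \eqref{eq:share}. We shall take
$w'(y):=\widehat k(t)\chi(z)$, where $\widehat k\ge k/2$ has the same mass as
$k$. Both $\chi$ and $e^{-p|z|^2/2}\chi^{1-p}=e^{-|z|^2/(2p)}$ are integrable.
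It is therefore enough to arrange that
\begin{equation}\label{eq:shift1}
 W_p(k,\widehat k)^p
 +a^p\int_\R e^{-p\dist(t,[0,r])^2/2}\,\widehat k(t)^{1-p}\,dt\lesssim T.
\end{equation}

Outside $[0,r]$ we have $k(t)\ge(1+a)e^{-\dist(t,[0,r])^2/2}$. This region
contributes $O(a^p(1+a)^{1-p})=O(a^q)$ to \eqref{eq:shift1}. Moreover
$a^q\lesssim T$, because $b^{1-q}$ grows faster than any power of $r$. If
$r\le1$, then $k\gtrsim1+a$ on $[0,r]$, and we may take $\widehat k:=k$.

Assume now that $r>1$, and put $c_*:=(1-\tau)/4$. We claim that
\begin{equation}\label{eq:V-shape}
 k(t)\gtrsim b\,e^{c_*r|t-\tau r|}\qquad(0\le t\le r).
\end{equation}
For $\tau r\le t\le r$, this follows from
$e^{-(t-r)^2/2}\ge be^{(1-\tau)r(t-\tau r)/2}$. For $0\le t\le\tau r$, we have
$\eps^{-1}e^{-t^2/2}\ge be^{\tau r(\tau r-t)/2}$. When $\tau r-t>1$, half of
the last exponent absorbs the factor $(1+r)^{-d-1}$. Since $\tau/4\ge c_*$, the
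claim follows.

Put $\xi:=ar/b$, so that $T\asymp ar^{-p}\xi^{q-1}$. If $\xi\le1$, we again
take $\widehat k:=k$. By \eqref{eq:V-shape}, the interval $[0,r]$ contributes
at most a constant times
\[
 a^pb^{1-p}r^{-1}=ar^{-p}\xi^{p-1}\lesssim T.
\]

If $\xi>1$, we flatten $k$ on the interval
\[
 S:=[\tau r-h,\tau r+h],\qquad h:=\frac{1+\log\xi}{c_*r}.
\]
We first check that $\int_Sk\gtrsim a$. If $h\le(1-\tau)r$, then
\eqref{eq:V-shape} gives $\int_Sk\gtrsim b(e\xi-1)/r\ge a$. Otherwise $S$
contains $[\tau r,r]$, and the term $ae^{-(t-r)^2/2}$ suffices. Hence, for a
small constant $c>0$, there is $\theta\in(0,1/2]$ with $\theta\int_Sk=ca$.
Define
\[
 \widehat k:=k-\theta k\mathbf 1_S+\frac{ca}{2h}\mathbf 1_S.
\]
Then $W_p(k,\widehat k)^p\lesssim ah^p$. The contribution of $S$ to the second
term in \eqref{eq:shift1} is $O(ha^p(a/h)^{1-p})=O(ah^p)$. By
\eqref{eq:V-shape}, that of $[0,r]\setminus S$ is
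$O(a^p(b\xi)^{1-p}/r)=O(ar^{-p})$. All these terms are at most a constant times
$ar^{-p}(1+\log\xi)^p$, which is $O(T)$ since $q>1$.
\end{proof}

\subsection{Upper bound above the critical exponent}

\begin{prop}\label{prop:super-upper}
Every admissible $\mu$ satisfies
$\E\,W_p(\rho_n,\rho)^p\lesssim n^{-p_*/2}R^\Gamma$.
\end{prop}

\begin{proof}
Let $\eta>0$ be a small constant, to be fixed at the end. Partition $B(0,R)$
into $O(\eta^{-d})$ cells $Q$ of diameter at most $\eta R$, and discard those
of $\mu$-measure zero. Define
\[
 s(x):=\frac{\mu_n(Q)}{\mu(Q)}-1\quad(x\in Q),
 \qquad
 g:=\int(1+s(x))\varphi_x\,d\mu(x).
\]
Then $s\ge-1$, $\int s\,d\mu=0$, $\int|s|\,d\mu\le2$, and
\begin{equation}\label{eq:s-moment}
 \E|s(x)|^q\le(n\mu(Q))^{-q/2}\qquad(x\in Q,\ 1\le q\le2).
\end{equation}

We first compare $\rho_n$ with $g$. Given the counts $N_Q:=n\mu_n(Q)$, the
sample points in $Q$ are independent with law $\mu|_Q/\mu(Q)$. By
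\eqref{eq:subadd} and Lemma~\ref{lem:compact},
\begin{equation}\label{eq:within}
 \E\,W_p(\rho_n,g)^p
 \lesssim e^{C\eta^2R^2}\,\E\sum_{Q:\,N_Q\ge1}\frac{N_Q^{1-\bar p/2}}n
 \lesssim e^{C\eta^2R^2}n^{-\bar p/2}.
\end{equation}
The constant $C$ in the exponent does not depend on $\eta$.

We next compare $g$ with $\rho$. By \eqref{eq:tube} and $\int s\,d\mu=0$, we
have $g-\rho=-\dv U$, where $U:=\int s(x)V_x\,d\mu(x)$. Let $w_x$ and $w'_x$ be
given by Lemma~\ref{lem:shift} with $a=|s(x)|$, and put
$w:=\int w_x\,d\mu(x)$ and $w':=\int w_x'\,d\mu(x)$. Since $\tmu$ is bounded on
unit balls,
\[
 \int\Bigl(e^{-|y-\tau x|^2/(2p)}+(1+|x|)^{-d-1}\Bigr)\,d\tmu(x)\lesssim1
 \qquad(y\in\R^d).
\]
Also $1+|s|\le2+(1+s)$. Thus \eqref{eq:share} and \eqref{eq:jensen} give
$w\lesssim\varphi+\rho+g\lesssim\rho+g$, with a deterministic constant.
H\"older's inequality gives, pointwise,
\[
 |U|^p(w')^{1-p}\le\int(|s(x)|v_x)^p(w_x')^{1-p}\,d\mu(x).
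\]
Lemma~\ref{lem:comp}, \eqref{eq:subadd}, \eqref{eq:shift} and
\eqref{eq:s-moment} now yield
\begin{equation}\label{eq:between}
 \E\,W_p(g,\rho)^p\lesssim
 \sum_Q\int_Q(n\mu(Q))^{-q(x)/2}\,b(|x|)^{1-q(x)}(1+|x|)^{q(x)-1-p}\,d\mu(x),
\end{equation}
where we choose $q(x):=\bar p$ for $|x|\le\eta R$ and $q(x):=p_*$ otherwise.

The region $|x|\le\eta R$ contributes $O(e^{\eta^2R^2}n^{-\bar p/2})$ to
\eqref{eq:between}. Fix a cell $Q$ and put $M:=\mu(Q)$. By \eqref{eq:pstar},
the rest of $Q$ contributes at most a constant times
\begin{equation}\label{eq:outer}
 (nM)^{-p_*/2}R^{p_*-1-p}\int_Q\eps(|x|)^{p_*/2-1}\,d\mu(x).
\end{equation}
Define $r_Q\ge0$ by $\eps(r_Q)=MR^{1-d}$, and split the integral at $|x|=r_Q$.
Each annulus of width one has $\tmu$-measure $O(R^{d-1})$, and
$\eps(r_Q+j)\le\eps(r_Q)\eps(j)$. Since $p_*<2$, the integral is at most
\[
 M\eps(r_Q)^{p_*/2-1}+CR^{d-1}\sum_{j\ge0}\eps(r_Q+j)^{p_*/2}
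 \lesssim M^{p_*/2}R^{(d-1)(1-p_*/2)}.
\]
Hence \eqref{eq:outer} is $O(n^{-p_*/2}R^\Gamma)$. Summing over the cells and
adding \eqref{eq:within}, we obtain
\[
 \E\,W_p(\rho_n,\rho)^p\lesssim n^{-p_*/2}R^\Gamma+n^{C\eta^2-\bar p/2}.
\]
As $p_*<\bar p$, we can fix $\eta$ so that $C\eta^2<(\bar p-p_*)/2$. The second
term is then negligible.
\end{proof}

\subsection{Bottleneck lower bound}

\begin{prop}\label{prop:super-lower}
We have $\Delta_{n,p}^{\,p}\gtrsim n^{-p_*/2}R^\Gamma$.
\end{prop}

\begin{proof}
Take $\mu:=\mu^{(r)}$ with $r$ large, and write $M,\eps,b$ for their values at
$r$. Let $N\sim\operatorname{Bin}(n,M)$ be the number of sample points on the
sphere. The Gaussian tail estimates give
\[
 \Pr(|Z|>\tau r)\lesssim r^{d-2}e^{-\tau^2r^2/2}\asymp\frac{Mb}r
\]
and, for $|x|=r$,
\[
 \Pr\Bigl(|x+Z|\le\tau r+\frac1r\Bigr)
 \le\Pr\Bigl(Z_1\ge(1-\tau)r-\frac1r\Bigr)\lesssim\frac br.
\]
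Hence there is a constant $C_1$ such that, with $\delta:=C_1b/r$,
\[
 \rho(\{|y|>\tau r\})\le M(1+\delta),
 \qquad
 \rho_n(\{|y|>\tau r+1/r\})\ge\frac Nn(1-\delta).
\]
Choose a large $r$ such that $(nM)^{-1/2}=8\delta$. This is possible by
continuity, and then $r\asymp R$, $\delta\to0$ and $nM\to\infty$. By
\eqref{eq:BE}, we have $N/n\ge M(1+8\delta)$ with probability at least $1/20$.
On this event, \eqref{eq:annulus} gives
\[
 W_p(\rho_n,\rho)^p\ge r^{-p}M(6\delta-8\delta^2)\gtrsim Mb\,r^{-1-p}.
\]
Finally, the choice of $r$ and \eqref{eq:pstar} give
\[
 n^{-p_*/2}\asymp M^{p_*/2}b^{p_*}r^{-p_*}
 =Mb\Bigl(\frac\eps M\Bigr)^{1-p_*/2}r^{-p_*}
 \asymp Mb\,r^{-1-p-\Gamma}.
 \qedhere
\]
\end{proof}

\section{The range \texorpdfstring{$K\le\sigma$}{K<=sigma}}

In this section $\kappa\ge1$, so that $1\le\tau\le\kappa$ and
$p_*=2\tau^2/\kappa$. In particular, $\tau<p_*\le2\tau=1+\kappa$.

\subsection{Upper bounds}

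\begin{prop}\label{prop:sub-small}
Let $\kappa>1$ and $\max\{2,\tau\}<p\le p_*$, and let $\mu$ be admissible. Then
\[
 \E\,W_p(\rho_n,\rho)^2\lesssim
 \begin{cases}
 n^{-1},&p<p_*,\\
 n^{-1}R^{2d},&p=p_*.
 \end{cases}
\]
\end{prop}

\begin{proof}
Let $m:=m_k$, $r:=r_k$ and $\eps:=\eps(r)$. For $t\le r$ we keep only the term
$e^{-t^2/2}$ in the weight of $I(m,r)$. This half-line contributes
$O((1+r)e^{(p-1)r^2/2})$ to the integral, which is $O((1+r)\eps^{-1})$ because
$p-1\le\kappa$. For $t>r$ we use the inequality
$(A+B)^{1-p}\le A^{1-\tau}B^{\tau-p}$, valid for $A,B>0$ and $1\le\tau\le p$.
It gives
\[
 e^{-p(t-r)^2/2}\bigl(e^{-t^2/2}+me^{-(t-r)^2/2}\bigr)^{1-p}
 \le m^{\tau-p}e^{\tau(\tau-1)r^2/2}e^{-(t-\tau r)^2/2}.
\]
The remaining factor $e^{2p|t|/(1+r)}$ is $O(e^{2p|t-\tau r|})$. Since
$m\lesssim\eps$ and $p\le2\tau$, we conclude that
\[
 I(m,r)\lesssim(1+r)\eps^{p/2-1}+\eps^{\tau-p/2}e^{\tau(\tau-1)r^2/2}
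 =(1+r)\eps^{p/2-1}+\eps^{(p_*-p)/2}.
\]
The equality uses $\kappa-\tau+1=\tau$. Lemma~\ref{lem:reduce} and
\eqref{eq:cover} finish the proof.
\end{proof}

The proofs of Propositions~\ref{prop:sub-large} and~\ref{prop:sub-small} work
for any value $R\ge1$ in the definition of admissibility. We may therefore
apply them with an exponent other than the one used to define $R$.

\begin{prop}\label{prop:interp}
Let $p\ge p_*$ and let $\mu$ be admissible. Then
$\E\,W_p(\rho_n,\rho)\lesssim n^{-p_*/(2p)}R^C$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:sub-small} if $\kappa>1$, and by
Proposition~\ref{prop:sub-large} if $\kappa=1$, we have
$\E\,W_{p_*}(\rho_n,\rho)\lesssim n^{-1/2}R^C$. The integral of $|y|^p$ over
$\{|y|>2R\}$ with respect to either $\rho$ or $\rho_n$ is at most
$\E[(2|Z|)^p\mathbf 1_{\{|Z|>R\}}]\lesssim n^{-p}$. Take an optimal coupling
for $W_{p_*}$ and separate the pairs at distance greater than $4R$. This gives
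\[
 W_p(\rho_n,\rho)^p\le(4R)^{p-p_*}W_{p_*}(\rho_n,\rho)^{p_*}+Cn^{-p}.
\]
Take $p$-th roots and apply Jensen's inequality.
\end{proof}

\subsection{Missing-mass lower bound}

\begin{prop}\label{prop:missing}
We have $\Delta_{n,p}^{\,p}\gtrsim n^{-p_*/2}R^{-C}$.
\end{prop}

\begin{proof}
Take $\mu:=\mu^{(r)}$, where $r\asymp R$ is chosen so that $M(r)=1/n$. With
probability at least $1/4$, no sample point lies on the sphere, and then
$\rho_n=\varphi$. Let $A\ge1$ and put $t:=\tau r+A/r$. For $r\ge A+1$, the
Gaussian tail estimates give
\begin{align*}
 \varphi(\{|y|>t\})&\le Cr^{d-2}\eps(r)b(r)e^{-\tau A},\\
 \rho(\{|y|>t+1/r\})&\ge M(r)\Pr\Bigl(Z_1>(\tau-1)r+\frac{A+1}r\Bigr)
 \ge cr^{d-2}\eps(r)b(r)e^{-(\tau-1)A},
\end{align*}
with $c$ and $C$ independent of $A$. Fix $A$ so that $ce^A\ge2C$. By
\eqref{eq:annulus} and \eqref{eq:pstar},
$W_p(\varphi,\rho)^p\gtrsim r^{d-2-p}\eps(r)^{p_*/2}$. Since
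$\eps(r)\asymp r^{1-d}/n$, the proposition follows.
\end{proof}

\section{The case \texorpdfstring{$K=\sigma$, $p=2$}{K=sigma, p=2}}

In this section $\kappa=1$ and $p=2$.

\begin{prop}\label{prop:crit-upper}
Every admissible $\mu$ satisfies
$\E\,W_2(\rho_n,\rho)^2\lesssim R^{d-1}/n$.
\end{prop}

\begin{proof}
By \eqref{eq:flow}, it suffices to show that
$H:=\rho^{-1}\int v_x^2\,d\mu(x)$ has integral $O(R^{d-1})$. Put
\[
 L(y):=\frac{\rho(y)}{\varphi(y)}=\int e^{x\cdot(y-x)}\,d\tmu(x).
\]
By \eqref{eq:jensen}, $L\gtrsim1$. Let $y=(t,z)$ in the coordinates adapted to
$x$. If $t\le0$, then $v_x(y)^2e^{|y|^2/2}=e^{-|y|^2/2}$. Otherwise,
\[
 v_x(y)^2e^{(|y|^2-|x|^2)/2}=
 \begin{cases}
 e^{(t^2-|x|^2-|z|^2)/2}\le e^{-|y-x|^2/2},&0<t\le|x|,\\
 e^{-|y-x|^2/2}e^{x\cdot(y-x)},&t>|x|.
 \end{cases}
\]
It follows that
\begin{equation}\label{eq:H}
 H(y)\lesssim e^{-|y|^2/2}+\sum_{j\ge1}e^{-(j-1)^2/2}H_j(y),
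 \qquad
 H_j(y):=\frac1{L(y)}\int_{B(y,j)}\bigl(1+e^{x\cdot(y-x)}\bigr)\,d\tmu(x).
\end{equation}
We have $\tmu(B(y,j))\lesssim j^d$, and hence $H_j\lesssim j^d$. On $B(y,j)$ we
have $x\cdot(y-x)\le j|y|$, so also
\begin{equation}\label{eq:Hj}
 H_j(y)\le2e^{j|y|}\,\tmu(B(y,j))/L(y).
\end{equation}

Fix $j$ and a unit vector $u$. For a large constant $C_2\ge12$, put
\[
 S:=\{\ell\ge C_2j\mid H_j(\ell u)\ge e^{-\ell}\}.
\]
We claim that $S$ has diameter at most $32j$. For $\ell\in S$,
\eqref{eq:Hj} and the bounds $L\gtrsim1$ and $\tmu(B(y,j))\lesssim j^d$ give
\[
 \tmu(B(\ell u,j))\ge e^{-3j\ell},
 \qquad
 L(\ell u)\le e^{3j\ell},
\]
provided that $C_2$ is large enough. Let $\ell$ and $\ell+h$ belong to $S$,
with $h>0$. For $x\in B(\ell u,j)$,
\[
 x\cdot((\ell+h)u-x)\ge h(\ell-j)-(\ell+j)j\ge\frac{h\ell}2-2j\ell.
\]
Restricting the integral that defines $L((\ell+h)u)$ to this ball, we get
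\[
 \frac{h\ell}2-5j\ell\le\log L((\ell+h)u)\le3j(\ell+h).
\]
Since $3j\le\ell/4$, this implies $h\le32j$, as claimed.

Thus $H_j(\ell u)<e^{-\ell}$ outside a set of $\ell\ge0$ of length $O(j)$, and
$\int_0^\infty H_j(\ell u)\,d\ell\lesssim j^{d+1}$. The function $H_j$ vanishes
for $|y|>R+j$. Integration in polar coordinates gives
$\int H_j\,dy\lesssim(R+j)^{d-1}j^{d+1}$. Summing in \eqref{eq:H} completes the
proof.
\end{proof}

\begin{prop}\label{prop:crit-lower}
We have $\Delta_{n,2}^{\,2}\gtrsim R^{d-1}/n$.
\end{prop}

\begin{proof}
Choose $r\asymp R$ with $c_0\eps(r)=1/n$, and let $D\ge4$ be a large constant.
On the sphere of radius $r$, choose a set of $N\asymp r^{d-1}$ points $x_i$
that is symmetric about the origin and whose mutual distances are at least $D$.
Give each point the mass $1/n$ and put the remaining mass at the origin. By
Lemma~\ref{lem:shell}, this defines a measure $\mu\in\cG_K$.

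Let $U_i\subset U_i'$ be the balls of radii $1/2$ and $1$ centered at
$(1+2/r)x_i$. Then $\rho(U_i)\ge c_2/n$, where $c_2>0$ depends only on $d$. Let
$A_i$ be the event that $x_i$ does not occur in the sample, so that
$\Pr(A_i)\ge1/4$. Given $A_i$, each other point $x_j$ occurs at most twice on
average. Hence
\[
 \E[\rho_n(U_i')\mid A_i]
 \le Ce^{-(r+1)^2/2}+\frac Cn\sum_{j\ne i}e^{-(|x_i-x_j|-3)^2/2}
 \le\frac{c_2}{2n},
\]
once $D$ is fixed large enough and $n$ is large. Put
$\xi_i:=(c_2/n-\rho_n(U_i'))_+$ and $\xi:=\sum_i\xi_i$. Then
$0\le\xi\le c_2N/n$ and $\E\xi\ge c_2N/(8n)$.

Every coupling of $\rho$ and $\rho_n$ moves a mass of at least $\xi_i$ from
$U_i$ to the complement of $U_i'$. The balls $U_i$ are disjoint, so
$W_2(\rho_n,\rho)^2\ge\xi/4$. Therefore
\[
 \E\,W_2(\rho_n,\rho)\ge\frac12\,\E\sqrt\xi
 \ge\frac{\E\xi}{2\sqrt{c_2N/n}}\gtrsim\sqrt{\frac Nn}.
 \qedhere
\]
\end{proof}

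\section{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem]
The uniform measure on $\{\pm Ke_1\}$ belongs to $\cG_K$, and $W_p$ dominates
the distance between the means. Hence $\Delta_{n,p}\gtrsim n^{-1/2}$ for all
$p$. This is the required lower bound for $p<p_*$, and it is the required one
up to logarithmic factors for $p=p_*$. By Lemma~\ref{lem:trunc}, the upper
bounds need only be checked for admissible measures.

Let $p<p_*$. Choose $p'\in(p,p_*)$, with $p'>\max\{2,\tau\}$ if $K<\sigma$.
Since $W_p\le W_{p'}$, Proposition~\ref{prop:sub-large} or
Proposition~\ref{prop:sub-small}, applied with the exponent $p'$, gives
$\Delta_{n,p}\lesssim n^{-1/2}$.

For $K=\sigma$ and $p=2$, the assertion consists of
Propositions~\ref{prop:crit-upper} and~\ref{prop:crit-lower}, as
$R\asymp\sqrt{\log n}$. For $K>\sigma$ and $p>p_*$, it consists of
Propositions~\ref{prop:super-upper} and~\ref{prop:super-lower}, because
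\eqref{eq:Gamma} gives
\[
 \frac\Gamma2=\frac{(d-3)(2-p_*)}4-\frac{p-1}2.
\]
Of the remaining cases, $K>\sigma$ with $p=p_*$ is covered by
Proposition~\ref{prop:sub-large}, and $K\le\sigma$ with $p\ge p_*$ by
Propositions~\ref{prop:interp} and~\ref{prop:missing}.

When $p=2$, Lemma~\ref{lem:trunc} and each of the three upper bounds used above
control the second moment, while the lower bounds pass to the second moment by
Jensen's inequality. This proves \eqref{eq:p2} as well.
\end{proof}

\end{document}
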